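\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Elliptic scrolls, secant varieties and decompositions of long tensors}
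\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $Y\subset\PP^{w-1}$ be the $m$-dimensional Segre product of any two varieties
of dimensions at least $2$ and $5$, and let $X=Y\times\PP^{c-1}$.
We prove that $\sigma_s(X)$ has the expected dimension whenever
$m<w-s\le\frac32(m-1)$. Strassen's hypersurface shows that the bound is sharp.
For products of three varieties the sharp bound is $2(m-1)$.
In these ranges a general point of the ambient space never has a unique
decomposition with $s$ summands, and we give conditions for uniqueness below the
generic rank. As a consequence, the conjectures on dimension, identifiability and
canonical forms of tensors hold, in every order, for an explicit range of formats
with one long side. The proof degenerates a projection of $Y$ to a scroll over an
elliptic curve, cut out by the vector bundle behind Strassen's equation.
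\end{abstract}

\section{Introduction}

A general complex tensor of format $(a_1,\dots,a_k,c)$, with $k\ge2$, is expected
to be a sum of $\lceil wc/(m+c)\rceil$ decomposable tensors, where
$$w=a_1\cdots a_k,\qquad m=\sum(a_i-1).$$
Strassen \cite{S} found that this count fails for the format $(3,n,n)$ with $n$ odd.
Ottaviani \cite{O} explained the failure by a contraction operator which also occurs
in the theory of vector bundles on $\PP^2$, and recognized its symmetric analogue
in L\"uroth's theorem on plane quartics.

Three conjectures describe how rare such phenomena should be. We take $c$ to be the
largest side and assume $c<w-m$, because the remaining formats are well understood
\cite{CGG1,AOP,BCO}.
\begin{itemize}
\item[(A)] (Abo, Ottaviani, Peterson \cite{AOP}.) All secant varieties have the
expected dimension, except for the formats $(3,n,n)$ with $n$ odd, $(2,2,n,n)$ and $(3,4,4)$.
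\item[(B)] (Hauenstein, Oeding, Ottaviani, Sommese \cite{HOOS}.) If $s=wc/(m+c)$ is an
integer, a general tensor does not have a unique decomposition with $s$ summands,
except for $(3,4,5)$ and $(2,2,2,3)$.
\item[(C)] (Bocci, Chiantini, Ottaviani, Vannieuwenhoven \cite{BCO,COV}.) If
$s<wc/(m+c)$, a general tensor of rank $s$ has a unique decomposition, except in the
defective cases and for one value of $s$ in each of $(4,4,4)$, $(3,6,6)$, $(2,2,2,2,2)$.
\end{itemize}
Conjecture (A) is known for several special families \cite{S,Li,AOP,CGG2}.
The general theorem of Taveira Blomenhofer and Casarotti \cite{BC} leaves open
the values of $s$ within about $m+c$ of $wc/(m+c)$. For three factors, (C) is proved in
\cite{BCO} up to about $c$ below this value. Massarenti and Mella \cite{MM}
deduce uniqueness from nondefectivity at the next rank, and (C) was verified by
computer for $wc\le15000$ in \cite{COV}. The symmetric analogue of (B) is a theorem of
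Galuppi and Mella \cite{GM}.

\medskip

We show that the bundle responsible for Strassen's exception can also be used to
prove that there are no exceptions beyond it. Only the last factor needs to be a
projective space.

Let $Y=Y'\times Y''\subset\PP^{w-1}$ be the Segre product of two irreducible
nondegenerate varieties of dimensions $m'$ and $m''$, and let $m=m'+m''$. We consider two cases.
\begin{itemize}
\item[(I)] $m'\ge2$ and $m''\ge5$. Put $(\alpha,\beta)=(3,6)$.
\item[(II)] $Y'$ is itself a Segre product of two varieties of positive dimension,
and $m''\ge3$. Put $(\alpha,\beta)=(4,4)$.
\end{itemize}
In both cases we set
\begin{equation}\label{ell}
\ell=\alpha(m''+1)+\beta(m'-2),\qquad\hbox{so that }\ \ell\ge\alpha(m-1).
\end{equation}

\begin{thm}\label{main}
Let $Y$ be as in {\rm(I)} or {\rm(II)}, let $c\ge1$, and let
$X=Y\times\PP^{c-1}\subset\PP^{wc-1}$. Let $s=w-e$, where
$$m<e\le\frac{\alpha(m-1)}2 .$$
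\begin{itemize}
\item[(i)] $\sigma_s(X)$ has the expected dimension $\min\{wc,\,s(m+c)\}-1$.
\item[(ii)] If $s(m+c)=wc$, a general point of $\PP^{wc-1}$ has at least two
decompositions with $s$ summands.
\item[(iii)] Suppose that $s(m+c)<wc$, that $c>m$, and that $3e\le\ell$ or $\ell=w$.
Then a general point of $\sigma_s(X)$ has a unique decomposition with $s$ summands.
\end{itemize}
\end{thm}

The upper bound on $e$ is sharp in both cases: the two infinite families of exceptions
in (A) occur at the next integer (Remark \ref{sharp}).

For ordinary tensors we obtain the following. The dimension of a group of factors
means the dimension of their product.

\begin{coro}\label{tensors}
Consider a format $(a_1,\dots,a_k,c)$ with $c<w-m$.
\begin{itemize}
\item[(a)] Suppose that the factors $\PP^{a_i-1}$ can be divided into two groups of
dimension at least $5$ (for $k=2$ this means $a_1,a_2\ge6$), and that
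$m+c\ge 2wm/(3m-8)$. Then {\rm(A)}, {\rm(B)} and {\rm(C)} hold.
\item[(b)] Suppose that they can be divided into three nonempty groups, one of
dimension at least $3$, and that $m+c\ge wm/(2m-2)$. Then {\rm(A)} and {\rm(B)} hold.
\item[(c)] {\rm(A)}, {\rm(B)} and {\rm(C)} hold for $(3,n,c)$ with $n\ge6$ and for
$(2,2,n,c)$ with $n\ge4$, whenever $c\ge n+2$.
\end{itemize}
\end{coro}

For large $m$, part (a) covers roughly the upper third of the possible values of $c$,
and part (b) the upper half. No computer calculation is used.
The result falls short of the full conjectures. In particular, it says nothing about
large formats whose sides are all comparable.

\medskip

The idea is the following. If $Y$ is a linearly normal scroll over an elliptic curve,
the conormal space of $\sigma_s(X)$ at a general point is the space of sections of a
tensor product of two bundles on the curve. When both bundles are semistable,
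Riemann--Roch gives its dimension exactly, for every $s$. Moreover the scroll is
irrational, which rules out unique decompositions of a general point. This is
Section \ref{scrolls}. In Section \ref{det} we degenerate a projection of $Y$ to such
a scroll. Section \ref{proofs} contains the proofs of the two statements above.

The reductions in Section \ref{gen} adapt known arguments, which are credited there.
The use of tensor products of general bundles on a curve goes back to Hirschowitz,
see \cite{RT}. Elliptic curves have appeared in this subject before, as the contact loci
which cause the sporadic exceptions $(4,4,4)$ and $(2,2,2,2,2)$ in (C), see \cite{CO,BCh}.

\section{Linear systems with double points}\label{gen}

We work over $\CC$. A {\it system} is a finite dimensional space $W$ of sections of a
line bundle on an irreducible variety $Y$. We write $m=\dim Y$ and $w=\dim W$.
An embedded variety carries the system of linear forms.

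Let $C$ be a vector space of dimension $c$ and let $0\le s\le r$. Given points
$y_1,\dots,y_r\in Y$ and vectors $\gamma_1,\dots,\gamma_s\in C$, let
$H\subset\Hom(C,W)$ consist of the maps $f$ such that
\begin{itemize}
\item every section in $f(C)$ vanishes at $y_1,\dots,y_r$;
\item $f(\gamma_i)$ is singular at $y_i$, for $1\le i\le s$.
\end{itemize}
These are $cr+sm$ linear conditions, so
$$\dim H\ge\max\{0,\chi\},\qquad\hbox{where }\ \chi=ce-sm,\quad e=w-r .$$

Suppose that $\chi=0$, $s\ge1$ and $H=0$. Omitting the conditions at $y_s$ gives a space
$H^-$ of dimension $m+c$. After trivializing the line bundle on an open set, evaluation
defines a rational map
$$\Phi\colon Y\times C\dashrightarrow (H^-)^\vee,\qquad
\Phi(y,\gamma)(f)=f(\gamma)(y).$$
The image of its differential at $(y_s,\gamma_s)$ has annihilator $H=0$.
Hence $\Phi$ is dominant and generically finite.

\begin{defn}
The triple $(c,s,r)$ is {\it regular} for $W$ if $\dim H=\max\{0,\chi\}$ for general
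$y_i,\gamma_i$. A regular triple with $s\ge1$ is called
\begin{itemize}
\item {\it multiple} if $\chi=0$ and $\deg\Phi\ge2$ for general data;
\item {\it isolated} if $\chi>0$ and, for general data, there is $f\in H$ such that the
differentials at $y_1$ of the sections in $f(C)$ span the cotangent space.
\end{itemize}
\end{defn}

\begin{rem}\label{open}
It is enough to check each of these properties for one choice of the data.
It is also enough to check it on the special fibre of a smooth family of irreducible
varieties carrying systems of constant dimension. Indeed, $\dim H$ is upper
semicontinuous, and where it is minimal the spaces $H$ and $H^-$ form vector bundles.
The rank condition on $f$ is open, and unramified points in a fibre of $\Phi$ persist
under deformation.

The three properties are also preserved when $W$ is pulled back by a dominant,
generically finite rational map.
\end{rem}

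In the next lemma, (i) is Terracini's lemma. Part (ii) is the comparison between the
secant order and the tangential projection \cite{Me,CR}, and (iii) is a form of the
contact locus argument of \cite{CC,COV}.

\begin{lemma}\label{meaning}
Let $Y\subset\PP^{w-1}$ be nondegenerate, $X=Y\times\PP(C)$ and $s<w-m$.
\begin{itemize}
\item[(i)] If $(c,s,s)$ is regular, $\sigma_s(X)$ has the expected dimension.
\item[(ii)] If it is multiple, a general point has at least two decompositions.
\item[(iii)] If it is isolated, a general point of $\sigma_s(X)$ has only one.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\hat X$ be the affine cone and put $x_i=y_i\otimes\gamma_i$. For $r=s$, the space
$H$ is the annihilator of $T=\sum T_{x_i}\hat X$. This proves (i).

(ii) Let $\varphi_i$ be a local parametrization of $\hat X$ with $\varphi_i(0)=x_i$, and
let $z$ be a general vector. Consider the equation
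$$\frac1\varepsilon\sum_{i<s}\bigl(\varphi_i(\varepsilon v_i)-x_i\bigr)+x=z$$
in the unknowns $v_i$ and $x\in\hat X$. At $\varepsilon=0$ it says that
$x\equiv z$ modulo $\bigoplus_{i<s}T_{x_i}\hat X$. Since $\deg\Phi\ge2$, it has
two nondegenerate solutions, and these persist for small $\varepsilon\ne0$.
So $\sum_{i<s}x_i+\varepsilon z$ has two different decompositions at which the addition
map $\hat X^s\to\CC^{wc}$ is \'etale. Every nearby point has two decompositions as well.

(iii) Let $\sum x_i=\sum x_i'$ be general in the cone over $\sigma_s(X)$, with
$x_i'=y_i'\otimes\gamma_i'$. By (i) the addition map is generically finite, so both
decompositions are general points of $\hat X^s$. For $\lambda$ near $(1,\dots,1)$, the
tangent space to this cone at $\sum\lambda_ix_i'$ is still $T$. The first decomposition
deforms to
$$\sum\lambda_ix_i'=\sum y_i(\lambda)\otimes\gamma_i(\lambda),$$
and the tangent spaces to $\hat X$ at its summands lie in $T$. Thus $f(C)$ vanishes at
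$y_i(\lambda)$ for all $f\in H$.

By hypothesis and by symmetry, each $y_i$ is an isolated common zero of these sections.
Hence $y_i(\lambda)=y_i$ as points of $Y$. Letting $\lambda$ vary, we find that every
$y_j'$ lies in $\langle y_1,\dots,y_s\rangle$. Since $s<w-m$, this span meets $Y$ only in
the $y_i$, by the trisecant lemma \cite{CC}. The $y_i$ are linearly independent, so the
two decompositions coincide.
\end{proof}

We also need the splitting of the factor $C$ used in \cite{AOP}, keeping track of the
two additional properties.

\begin{lemma}\label{split}
Let $(c',s',r)$ and $(c'',s'',r)$ be regular, with $s'+s''\le r$, and let $\chi',\chi''$
be their values of $\chi$. Suppose that $\chi'\chi''\ge0$.
Then $(c'+c'',s'+s'',r)$ is regular. It is isolated if $(c',s',r)$ is isolated.
It is multiple if $(c',s',r)$ is multiple and $\chi''=0$.
\end{lemma}

\begin{proof}
Write $C=C'\oplus C''$. Choose $s'$ of the $\gamma_i$ in $C'$ and the others in $C''$.
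Then $H=H'\oplus H''$, which gives the first two assertions.

For the last one, let the omitted point belong to the first group.
The map $\Phi$ takes the form
$$(y,\gamma',\gamma'')\mapsto\bigl(\Phi'(y,\gamma'),\,\Lambda_y(\gamma'')\bigr),$$
where $\Lambda_y$ is a linear map between spaces of dimension $c''$. Since $H''=0$,
it is invertible for general $y$. So $\deg\Phi=\deg\Phi'$.
\end{proof}

\section{Scrolls over an elliptic curve}\label{scrolls}

Let $R$ be a smooth curve of genus one. We use the following standard facts,
see \cite{At,Tu}.
\begin{itemize}
\item A tensor product of semistable bundles is semistable. A semistable bundle has
$H^0=0$ if its slope is negative and $H^1=0$ if its slope is positive. It is globally
generated if its slope exceeds $1$.
\item Stable bundles have coprime rank and degree, and are determined by their rank and
determinant.
\item The stack of bundles with given rank $k$ and given determinant of degree $d$ is
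irreducible. Its general member is a direct sum of $\gcd(k,d)$ stable bundles of slope
$d/k$, whose determinants are general subject to having the given product.
\item The Quot scheme of subsheaves of colength $r$ in a given bundle $\cE$ is irreducible.
Its general point is an elementary transformation
$$\cE'=\ker\Bigl(\cE\longrightarrow\bigoplus_{i=1}^r\CC_{t_i}\Bigr),$$
defined by distinct points $t_i$ and functionals $\xi_i\in\PP(\cE_{t_i}^\vee)$.
\end{itemize}

\begin{lemma}\label{general}
Let $\cE$ have rank $k<r$. Suppose that $\Hom(\cE,\cE')=0$ for some subsheaf $\cE'$ of
colength $r$. Fix general points $t_1,\dots,t_r$. Then for general $\xi_i$ the
elementary transformation $\cE'$ is a general bundle with determinant
$(\det\cE)(-\sum t_i)$.
\end{lemma}

\begin{proof}
By semicontinuity, $\Hom(\cE,\cE')=0$ for general $(t_i,\xi_i)$. Let $D$ be the algebra of
endomorphisms of $\cE$ which preserve $\cE'$. By this vanishing, the action on $\cE/\cE'$
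embeds $D$ in $\CC^r$. So $D$ consists of the functions which are constant on the blocks
of a partition of $\{1,\dots,r\}$.

This partition is constant on a dense open subset of the irreducible variety
$\PP(\cE^\vee)^r$, hence it is invariant under all permutations. It cannot be the
partition into points, because $r$ nonzero orthogonal idempotents would force $k\ge r$.
Therefore $D=\CC$.

Let $l_i$ be the line $\ker(\cE'_{t_i}\to\cE_{t_i})$. A first order motion of $\xi_i$ with
$t_i$ fixed is a functional $\eta$ on $\cE'_{t_i}/l_i$. Under Serre duality, its
Kodaira--Spencer class pairs with $\phi\in\End(\cE')$ to give $\eta(\phi(l_i))$, up to a
nonzero scalar. Thus $\phi$ annihilates all these classes if and only if it preserves
every $l_i$, that is, if and only if it extends to $\cE$. Since $D=\CC$, the
Kodaira--Spencer map is onto the traceless part of $\Ext^1(\cE',\cE')$. So our family is a
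complete family of bundles with the given determinant.
\end{proof}

Now let $\cS$ be a bundle of rank $m$ and degree $\ell$ with $H^1(\cS)=0$. We regard
$H^0(\cS)$ as a system of dimension $\ell$ on the scroll $\PP(\cS^\vee)$, which has
dimension $m$.

\begin{thm}\label{scroll}
Let $r>m$ and $e=\ell-r>m$. Suppose that $\Hom(\cS,\cS')=0$ for some subsheaf
$\cS'\subset\cS$ of colength $r$. Then for all $c\ge1$ and $s\le r$:
\begin{itemize}
\item[(i)] $(c,s,r)$ is regular for $H^0(\cS)$;
\item[(ii)] it is multiple if $\chi=0$;
\item[(iii)] it is isolated if $\chi>0$, $s\ge1$ and $m<c<r$.
\end{itemize}
\end{thm}

\begin{proof}
General points $y_i=(t_i,\xi_i)$ of the scroll define an elementary transformation $\cS'$
of degree $e$. The sections vanishing at all the $y_i$ form $H^0(\cS')$. Such a section
$\sigma$ is singular at $y_i$ when $\sigma(t_i)=0$ in $\cS_{t_i}$ and $\xi_i$ kills its
derivative. This says exactly that $\sigma$ vanishes in the fibre $\cS'_{t_i}$.
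So this fibre is identified with the cotangent space at $y_i$, and
\begin{equation}\label{tensor}
H=H^0(\cV\otimes\cS'),\qquad
\cV=\ker\Bigl(C^\vee\otimes\cO\stackrel{(\gamma_i)}{\longrightarrow}
\bigoplus_{i=1}^s\CC_{t_i}\Bigr).
\end{equation}
The degree of $\cV\otimes\cS'$ is $ce-sm=\chi$. By Lemma \ref{general}, $\cS'$ is
semistable, of slope $e/m>1$.

(i) If $s\le c$, then $\cV=\cO^{c-s}\oplus\bigoplus\cO(-t_i)$, and
$H^1(\cV\otimes\cS')=0$. If $s>c$, Lemma \ref{general} applies to $C^\vee\otimes\cO$ too.
Then $\cV\otimes\cS'$ is semistable, and we are done unless $\chi=0$.

Let $\chi=0$, which forces $s>c$, and fix general $t_i$. The $\gamma_i$ and the $\xi_i$
vary independently. Hence $\cV^\vee$ and $\cS'$ are independent general bundles with given
determinants and with the same slope. We must show that they have no common stable
summand. If one of them has at least two summands, the determinant of each summand
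varies, and the claim follows. If both are stable, an isomorphism would give
$$\cO\Bigl(\sum_{i\le s}t_i+\sum_{i\le r}t_i\Bigr)\simeq\det\cS ,$$
which is false for general $t_i$.

(ii) The source of $\Phi$ dominates $R$, so it is not a rational variety.
Hence $\Phi$ is not birational.

(iii) If $s\le c$, we replace $s$ by $c+1\le r$. This makes $H$ smaller, and
$\chi=c(e-m)-m$ is still positive. So assume $s>c$. It is enough to find
$f\colon\cV^\vee\to\cS'$ whose restriction to $C\otimes\cO\subset\cV^\vee$ is surjective.

Fix $t_{s+1},\dots,t_r$ and put $\delta=(\det\cS)(-\sum_{i>s}t_i)$. Consider pairs of
semistable bundles $(\cV,\cF)$, where $\cV\subset C^\vee\otimes\cO$ has colength $s$,
$\cF$ has rank $m$, and $\det\cV^\vee\otimes\det\cF\simeq\delta$. They form an irreducible
family, and $(\cV,\cS')$ is a general member by Lemma \ref{general}. On this family
$\Hom(\cV^\vee,\cF)$ has constant dimension $\chi$. So the existence of $f$ is an open
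condition, and one example suffices.

Take semistable bundles $\cK$ of rank $c-m$ and degree $s-e$, and $\cF_0$ of rank $m$ and
degree $e$. The inequality $\chi>0$ says that $\cK$ has the smaller slope, so
$\Ext^1(\cK,\cF_0)=0$. Therefore the quotient $\cK\oplus\cF_0\to\cF_0$ extends to every
small deformation of $\cK\oplus\cF_0$. We obtain a surjection $\cU\to\cF$ of semistable
bundles, with $\cU$ of rank $c$ and degree $s$. After twisting both by a line bundle of
degree zero, we may assume $\det\cU\otimes\det\cF\simeq\delta$.

Since $s>c$, the bundle $\cU$ is globally generated. A general map $C\otimes\cO\to\cU$ is
injective, and its composition with $\cU\to\cF$ is surjective, because $c>m$ and $R$ is a
curve. Thus $\cV=\cU^\vee$ gives the example.
\end{proof}

\section{Strassen's bundle and determinantal curves of genus one}\label{det}

Let $Q=T_{\PP^2}(-1)$. Strassen's contraction operator comes from the pairing
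$Q\otimes Q\to\cO(1)$. On the quadric, the pairing
$\cO(1,0)\otimes\cO(0,1)\to\cO(1,1)$ plays the same role for the format $(2,2,n,n)$.
We define a surface $Z$ and a bundle $\cG$ on it as follows.
\begin{itemize}
\item[(I)] $Z=\PP^2$ and $\cG=Q^{\oplus3}$.
\item[(II)] $Z=\PP^1\times\PP^1$, with $\cO(1)=\cO(1,1)$, and
$\cG=\cO(1,0)^{\oplus2}\oplus\cO(0,1)^{\oplus2}$.
\end{itemize}
In both cases $A=H^0(\cO_Z(1))$ has dimension $\alpha$, and $\cG$ is globally generated of
rank $\beta$. Moreover
\begin{equation}\label{coh}
\det\cG=K_Z^\vee,\quad \cG^\vee(1)\simeq\cG,\quad H^1(\cG)=0,\quad
H^*(\cG^\vee)=H^*(\cO_Z(-1))=0 .
\end{equation}

Let $B=H^0(\PP^{\beta-1},\cO(1))$ and let $\psi\colon B^\vee\otimes\cO_Z\to\cG$ be general.
As a section of $\cG\boxtimes\cO(1)$, it vanishes on a smooth curve
$R\subset Z\times\PP^{\beta-1}$. This curve projects isomorphically onto the smooth
anticanonical curve $\det\psi=0$, so it has genus one. Let $\cA$ and $\cB$ be the
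restrictions to $R$ of the two hyperplane bundles. The twisted conormal bundle is
$$N_R^\vee\otimes\cA\otimes\cB=\cG^\vee(1)|_R\simeq\cG|_R .$$

\begin{lemma}\label{core}
Restriction gives $A\simeq H^0(\cA)$ and $B\simeq H^0(\cB)$. The map
$A\otimes B\to H^0(\cA\otimes\cB)$ is onto, and the normal derivative along $R$ maps its
kernel isomorphically onto $H^0(\cG|_R)$.
\end{lemma}

\begin{proof}
By (\ref{coh}) and Serre duality, $\cG\otimes K_Z$ and $K_Z(1)$ have no cohomology. Hence
$A\simeq H^0(\cA)$ and $H^0(\cG)\simeq H^0(\cG|_R)$. The resolution
$$0\longrightarrow\cG^\vee\stackrel{\psi^t}{\longrightarrow}B\otimes\cO_Z
\longrightarrow\cB\longrightarrow0$$
gives $B\simeq H^0(\cB)$. After twisting by $\cO_Z(1)$ it gives the exact sequence
$$0\longrightarrow H^0(\cG^\vee(1))\longrightarrow A\otimes B
\longrightarrow H^0(\cA\otimes\cB)\longrightarrow0 .$$
The normal derivative of $\psi^t(g)$ is $g|_R$, which proves the last assertion.
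\end{proof}

In particular $\deg\cA=\alpha$ and $\deg\cB=\beta$. Put $p=m''-\beta+1\ge0$ and
$q=m'-2\ge0$, and define
\begin{equation}\label{S}
\cS=(\cA\otimes\cB)\oplus\cG|_R\oplus\cA^{\oplus p}\oplus\cB^{\oplus q}.
\end{equation}
This bundle has rank $m$ and $H^1(\cS)=0$. By Lemma \ref{core}, its degree is
$\alpha\beta+\alpha p+\beta q$, which is the number $\ell$ of (\ref{ell}).

\begin{prop}\label{degenerate}
Let $Y$ be as in {\rm(I)} or {\rm(II)}. Then $\ell\le w$. Let $s\le\ell-e$.
If $(c,s,\ell-e)$ is regular, multiple or isolated for $H^0(\cS)$, then $(c,s,w-e)$ has
the same property for $Y$.
\end{prop}

\begin{proof}
{\it First step: projection.} For each of the two or three factors of $Y$, choose a basis
of its ambient vector space consisting of general points of that factor, and take the
dual basis of linear forms. If the factor has dimension $d$, the first $d+1$ of these
forms define a dominant map to $\PP^d$. Indeed, projecting a nonlinear variety from one
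of its general points preserves the dimension. Dividing by the first form gives $d$
algebraically independent functions.

Call these functions $u_1,\dots,u_{m'}$ on $Y'$ and $v_1,\dots,v_{m''}$ on $Y''$.
In case (II), number them so that $u_1$ and $u_2$ come from different factors of $Y'$.
Identify $A$ with $\langle1,u_1,u_2\rangle$ in case (I) and with
$\langle1,u_1,u_2,u_1u_2\rangle$ in case (II). Identify $B$ with
$\langle1,v_1,\dots,v_{\beta-1}\rangle$. Then
$$W_0=(A\otimes B)\oplus\bigoplus_{j\ge\beta}v_jA\oplus\bigoplus_{j\ge3}u_jB$$
is spanned by $\ell$ elements of the product basis of the system $W$ of $Y$.

The product basis is dual to a set of $w$ points of $Y$. Hence $W_0$ is the subspace of
forms vanishing at $w-\ell$ of these points. The triple $(c,s,w-e)$ involves
$w-e-s\ge w-\ell$ points at which no singularity is required, and we put $w-\ell$ of them
there. By Remark \ref{open}, it remains to treat the triple $(c,s,\ell-e)$ for $W_0$,
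regarded as a space of functions on an open subset of
$Z\times\PP^{\beta-1}\times\CC^{p+q}$.

{\it Second step: degeneration.} Deform $Z\times\PP^{\beta-1}$ to the normal bundle of $R$,
leaving $\CC^{p+q}$ unchanged. In local coordinates $(t,z)$ with $R=\{z=0\}$, we substitute
$\varepsilon z$ for $z$, and we divide by $\varepsilon$ the elements of $A\otimes B$ which
vanish on $R$. By Lemma \ref{core}, the limit of $W_0$ has dimension $\ell$ and consists
of all functions
$$\sigma_0(t)+\langle z,g(t)\rangle+\sum_{j\ge\beta}v_j\,a_j(t)+\sum_{j\ge3}u_j\,b_j(t),$$
where $\sigma_0$, $g$, $a_j$, $b_j$ are sections of $\cA\otimes\cB$, $\cG|_R$, $\cA$, $\cB$
respectively. This is the system $H^0(\cS)$ on an open subset of $\PP(\cS^\vee)$.
We conclude by Remark \ref{open}.
\end{proof}

The bound in Theorem \ref{main} comes from the next lemma.

\begin{lemma}\label{hom}
If $e\le\alpha(m-1)/2$, there is a subsheaf $\cS'\subset\cS$ of rank $m$ and degree $e$
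with $\Hom(\cS,\cS')=0$.
\end{lemma}

\begin{proof}
The vanishing passes to subsheaves of $\cS'$, so we may take
$e=\lfloor\alpha(m-1)/2\rfloor$. Apart from $\cG|_R$, the summands in (\ref{S}) are
$m-\beta$ line bundles of degree at least $3$. Replace each of them by a general
subsheaf of degree $2$.

Given two nonisomorphic line bundles of degree $2$, we {\it join} them by applying to
their direct sum an elementary transformation at one general point, with a functional
which is nonzero on both. The result has rank $2$ and degree $3$. It contains no line
bundle of degree $2$ or more, so it is stable.

In case (II), $\cG|_R=\cP_1^{\oplus2}\oplus\cP_2^{\oplus2}$, where $\cP_1\not\simeq\cP_2$
have degree $2$. Join each copy of $\cP_1$ with a copy of $\cP_2$. Together with the
$m-4$ general line bundles, we get a subsheaf $\cS'$ of degree $2m-2$. It receives no
nonzero map from $\cP_1$, from $\cP_2$, or from a line bundle of degree at least $3$.

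In case (I), $\cG|_R=\cT^{\oplus3}$, where $\cT=Q|_R$ has rank $2$ and degree $3$.
The bundle $\cT$ is stable. Indeed, a quotient line bundle of degree at most $1$ would be
globally generated, hence trivial, and would give a linear form vanishing on the cubic $R$.

Join the $m-6$ general line bundles in pairs. The resulting stable bundles have general
determinants, so they are not isomorphic to $\cT$. If $m$ is odd, one line bundle $\cP$
of degree $2$ is left over, and $\Hom(\cT,\cP)$ is spanned by one map $\pi$. For either
parity, adding $\cT^{\oplus3}$ gives a subsheaf $\cS''\subset\cS$ of degree
$\lfloor3(m-1)/2\rfloor+2$. It receives no nonzero map from a line bundle of degree at
least $3$. A map $\cT\to\cS''$ has three scalar components $\lambda_1,\lambda_2,\lambda_3$
and, if $m$ is odd, a further component $\mu\pi$.

We make two elementary transformations of $\cS''$, at general points $t$ and $t'$.
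At $t$, the functional is supported on the first two copies of $\cT$, and its two
components form a basis of $\cT_t^\vee$. This forces $\lambda_1=\lambda_2=0$.
At $t'$, the functional is supported on the third copy, and also on $\cP$ if $m$ is odd.
We choose its components nonzero and, if $m$ is odd, we choose the component in
$\cT_{t'}^\vee$ not proportional to $\pi_{t'}$. This forces the remaining coefficients
to vanish. The resulting subsheaf $\cS'$ has the required properties.
\end{proof}

\section{Secant varieties and decompositions}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $e$ with $m<e\le\alpha(m-1)/2$ and put $r=w-e$. We keep $r$ fixed and let $c$ and
$s\le r$ vary. The theorem will follow from Lemma \ref{meaning} by taking $s=r$.

By (\ref{ell}) we have $\ell-e\ge e>m$. Lemma \ref{hom}, Theorem \ref{scroll} and
Proposition \ref{degenerate} give the following statement for $Y$.
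\begin{itemize}
\item[$(*)$] If $s\le\ell-e$, then $(c,s,r)$ is regular. It is multiple if $\chi=0$.
It is isolated if $\chi>0$, $s\ge1$ and $m<c<\ell-e$.
\end{itemize}
In particular $(m,e,r)$ is regular, with $\chi=0$.

(i), (ii) We show by induction on $c$ that every triple $(c,s,r)$ is regular, and that it
is multiple when $\chi=0$. If $s\le e$, this is $(*)$.

If $s>e$ and $c\le m$, then $\chi<0$. In this case $H$ vanishes already for $(c,e,r)$,
by $(*)$.

If $s>e$ and $c>m$, we apply Lemma \ref{split} to $(c-m,s-e,r)$ and $(m,e,r)$.
The first of these has the same $\chi$ as $(c,s,r)$ and is covered by the induction.

(iii) Suppose first that $3e\le\ell$. We show by induction on $c>m$ that every triple with
$s\ge1$ and $\chi>0$ is isolated. If $c\le2m$, then
$$s<ce/m\le2e\le\ell-e\qquad\hbox{and}\qquad c<2e\le\ell-e,$$
so $(*)$ applies. If $c>2m$, put $s''=\min\{e,s-1\}$. The triple $(m,s'',r)$ is regular
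with $\chi\ge0$. The triple $(c-m,s-s'',r)$ has $\chi>0$, because either $s''=e$ or
$s-s''=1$. It is isolated by induction, and Lemma \ref{split} applies.

Suppose now that $\ell=w$, and take $s=r$. If $c<s$, then $(*)$ applies directly.
If $s\le c$, a general tensor $\sum y_i\otimes\gamma_i$ has independent $\gamma_i$, so it
determines the span of the $y_i$. Uniqueness then follows from the trisecant lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tensors}]
Let $Y=\prod\PP^{a_i-1}$ and $\eta=wm/(m+c)$. Then $wc/(m+c)=w-\eta$, and $\eta>m$ because
$c<w-m$.

For (A) it is enough to treat $e=\lceil\eta\rceil$ and $e=\lfloor\eta\rfloor$. Indeed,
independence of the tangent spaces passes to smaller $s$, and filling the ambient space
passes to larger $s$. If $\lfloor\eta\rfloor=m$, the second value is classical. A general
tensor gives a general subspace of dimension $c$ in $\CC^w$. This lies in a general
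subspace of dimension $w-m$, which is spanned by its points on $Y$, so $\sigma_{w-m}(X)$
fills the space.

Thus Theorem \ref{main} gives (A) and (B) as soon as $\lceil\eta\rceil\le\alpha(m-1)/2$.
For (C) it is enough to treat $e=\lfloor\eta\rfloor+1$, because uniqueness passes to
smaller $s$.

(a) Use case (I), with $m'\ge m''\ge5$. The hypothesis says that $\eta\le\frac32m-4$, so
$\lfloor\eta\rfloor+1\le\frac32(m-2)$. On the other hand
$$\ell=3m''+6m'-9\ge\tfrac92(m-2).$$
Finally $w\ge(m'+1)(m''+1)\ge3m$, so $m+c>\frac23w\ge2m$ and $c>m$. All three parts of the
theorem apply.

(b) Use case (II). The hypothesis says that $\eta\le2m-2$.

(c) Take $Y'=Z$ and $Y''=\PP^{n-1}$. Then $m=n+1<c$ and $\ell=w=\alpha n$. Moreover
$$\eta\le\frac{\alpha n(n+1)}{2n+3}<\Bigl\lfloor\frac{\alpha n}2\Bigr\rfloor ,$$
so $\lfloor\eta\rfloor+1\le\alpha(m-1)/2$.
\end{proof}

\begin{rem}\label{sharp}
For $Y=\PP^2\times\PP^{n-1}$ and $c=n$ odd, Strassen's hypersurface is $\sigma_s(X)$ with
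$s=(3n-1)/2$, see \cite{S} and \cite[Section 3]{O}. Here
$e=\lfloor3(m-1)/2\rfloor+1$. For $Y=\PP^1\times\PP^1\times\PP^{n-1}$ and $c=n$, the
variety $\sigma_{2n-1}(X)$ is defective \cite{AOP}. Here $e=2(m-1)+1$. So neither
Theorem \ref{main} nor Lemma \ref{hom} can be extended by one step.

The two formats $(3,4,5)$ and $(2,2,2,3)$, which have unique decompositions \cite{HOOS},
satisfy $e=\alpha(m-1)/2$. They show that a lower bound on $m''$ is necessary in
Theorem \ref{main}(ii). In these cases $Y$ is too small to contain the curve $R$ of
Section \ref{det}.
\end{rem}

\begin{rem}
Since $Y'$ and $Y''$ are arbitrary, Theorem \ref{main} applies as well to products of
Veronese varieties, Grassmannians and flag varieties. It then describes the simultaneous
decompositions of $c$ general partially symmetric or partially skew tensors, which is
Terracini's problem on Grassmann secant varieties, see \cite{BBCC}.
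\end{rem}

\noindent{\bf Question.} Any two tangent spaces of a product of two projective spaces
meet. So such a product cannot degenerate to an elliptic scroll whose bundle has only
summands of slope greater than $2$. What should replace the scroll for tensors of order
three when $e>2m$?

\end{document}
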